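# PVBS models are gapped by diagonal dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemm and Nachtergaele proved that the PVBS model with $n$ species on the $d$-dimensional torus is uniformly gapped when the anisotropy parameters are small. We give a half-page proof: after the vacuum's row and column are deleted, the Hamiltonian is a strictly diagonally dominant matrix. The proof gives a larger, dimension-independent parameter range and an asymptotically sharp bound on the gap. A second short argument, independent of the first, determines exactly which positive parameters give a gap.

## 1. The model and the results

### The model

Fix $d,n\ge1$. For $L\ge2$, let $\Lambda_L=(\mathbb Z/2L\mathbb Z)^d$. The space $\bigotimes_{x\in\Lambda_L}\mathbb C^{n+1}$ has an orthonormal basis indexed by configurations $\sigma\in\{0,\dots,n\}^{\Lambda_L}$. The label $0$ denotes an empty site, and the labels $1,\dots,n$ denote particle species.

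Let $\lambda_i^{(k)}>0$ for $1\le i\le n$ and $1\le k\le d$, and put $\lambda_0^{(k)}=1$. Define

$$
\phi^{(k)}_{ij}=\lambda_i^{(k)}|ij\rangle-\lambda_j^{(k)}|ji\rangle,
\qquad
h^{(k)}=\sum_{i=1}^n|ii\rangle\langle ii|
+\sum_{0\le i<j\le n}\frac{|\phi^{(k)}_{ij}\rangle\langle\phi^{(k)}_{ij}|}{\|\phi^{(k)}_{ij}\|^2}.
$$

The periodic PVBS (Product Vacua with Boundary States) Hamiltonian is

$$
H_L=\sum_{x\in\Lambda_L}\sum_{k=1}^d h^{(k)}_{x,x+e_k}.
$$

It is nonnegative and annihilates the vacuum $\Omega=|0\cdots0\rangle$. Its spectral gap $\gamma_L$ is its smallest positive eigenvalue.

### Previous results

The theorem we reprove is the main result of [1].

**Theorem (Lemm–Nachtergaele).** *For all $d\ge2$ and $n\ge1$ there is $c_{d,n}>0$ with the following property. If $0<\delta<c_{d,n}$ and*

$$
\tfrac12\delta^i\le\lambda_i^{(k)}\le2\delta^i
\qquad(1\le i\le n,\ 1\le k\le d),\tag{1}
$$

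*then $\inf_{L\ge2}\gamma_L>0$.*

Their proof first establishes a finite-size criterion in the style of Knabe [2] for a subsystem shaped like a box on a stick. It then classifies the ground states of that subsystem at $\delta=0$, matches them with the known ground states at $\delta>0$, and applies perturbation theory in each particle-number sector. For $d\ge3$, the constant stated in [1] is

$$
c_{d,n}=\frac{1-3/m}{96n^2(m+1)^d},\qquad m=\max\{n^{1/(d-2)},3d\}.
$$

I know of no simpler proof of this theorem in the literature.

Other gap results for these models concern open boundaries or infinite volume, and use the martingale method or its variants.

- Bachmann and Nachtergaele [3, 4] introduced the models and proved a gap for $d=1$ when every $\lambda_i\ne1$, $1\le i\le n$.
- The case $n=1$ on $\mathbb Z^d$ was treated by Bachmann, Hamza, Nachtergaele and Young [5] and completed by Bishop, Nachtergaele and Young [6]. See also Kastoryano and Lucia [7].
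- For $n=2$ on $\mathbb Z^d$, Bishop [8] proved that there is a gap exactly when neither species has all its parameters equal to $1$. He suggested that a similar result should hold for every $n$.

### What is new

The main contribution is the short proof of the following strengthening of the Lemm–Nachtergaele theorem.

**Theorem 1.** *Let $0<\varepsilon<1/(n+2)$, and suppose that*

$$
\lambda_j^{(k)}\le\varepsilon\,\lambda_i^{(k)}
\qquad(0\le i<j\le n,\ 1\le k\le d).\tag{2}
$$

*Then for every $L\ge2$, the kernel of $H_L$ is $\mathbb C\Omega$, and*

$$
\gamma_L\ge d\bigl(1-(n+2)\varepsilon\bigr).
$$

For $\delta<1$, assumption (1) gives $\lambda_j^{(k)}/\lambda_i^{(k)}\le4\delta^{j-i}\le4\delta$ whenever $0\le i<j\le n$. Taking $\varepsilon=4\delta$ therefore yields the full Lemm–Nachtergaele theorem, with

$$
c_{d,n}=\frac1{4(n+2)},
\qquad
\inf_{L\ge2}\gamma_L\ge d\bigl(1-4(n+2)\delta\bigr).
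$$

The proof, in Section 2, uses no finite-size criterion, classification of ground states or perturbation theory.

As a complement, Section 3 removes the smallness assumption. That section is not needed for the Lemm–Nachtergaele theorem.

**Theorem 2.** *For arbitrary positive parameters, $\inf_{L\ge2}\gamma_L>0$ if and only if*

$$
\text{for every species } i\in\{1,\dots,n\}\text{ there is a direction }k\text{ with }\lambda_i^{(k)}\ne1.\tag{3}
$$

Neither proof relies on any cited result.

## 2. Proof of Theorem 1

**Row sums on one bond.** The matrix $h^{(k)}$ is block diagonal. It equals $0$ on $|00\rangle$ and $1$ on $|ii\rangle$ for $i\ge1$. For $i<j$, its block on $|ij\rangle,|ji\rangle$ is

$$
\frac1{1+r^2}\begin{pmatrix}1&-r\\-r&r^2\end{pmatrix},
\qquad r=\frac{\lambda_j^{(k)}}{\lambda_i^{(k)}}\le\varepsilon.\tag{4}
$$

The first row sums to at least $1-r^2-r\ge1-2\varepsilon$, and the second to at least $-r\ge-\varepsilon$. So the rows $|ab\rangle$ of $h^{(k)}$ are of three types:

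| type | labels | row sum |
|---|---|---|
| rise | $a\le b$ and $b\ne0$ | $\ge1-2\varepsilon$ |
| drop | $a>b$ | $\ge-\varepsilon$ |
| empty | $a=b=0$ | $0$ |

**Row sums of $H_L$.** Fix a configuration $\sigma\not\equiv0$. Classify each bond $(x,x+e_k)$ by its labels $(\sigma_x,\sigma_{x+e_k})$. Let $R$ be the number of rises and $D$ the number of drops.

The $d$ bonds ending at a site where $\sigma$ is largest are rises, so $R\ge d$.

By periodicity, the increments $\sigma_{x+e_k}-\sigma_x$ sum to zero over all bonds. A rise contributes at most $n$, a drop at most $-1$, and an empty bond $0$. Hence $D\le nR$.

Row sums add over bonds, so

$$
\sum_\tau H_L(\sigma,\tau)
\ \ge\ (1-2\varepsilon)R-\varepsilon D
\ \ge\ \bigl(1-(n+2)\varepsilon\bigr)R
\ \ge\ d\bigl(1-(n+2)\varepsilon\bigr).\tag{5}
$$

**Eigenvalues.** The matrix $H_L$ is real symmetric and $H_L\Omega=0$, so $\Omega^\perp$ is invariant. Let $E$ be an eigenvalue on $\Omega^\perp$, with real eigenvector $\psi$. Scale $\psi$ so that $\psi(\sigma)=\max_\tau|\psi(\tau)|=1$ for some $\sigma$. Since $\psi\perp\Omega$, we have $\sigma\not\equiv0$. The off-diagonal entries of $H_L$ are nonpositive by (4), so (5) gives

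$$
E=\sum_\tau H_L(\sigma,\tau)\psi(\tau)
\ \ge\ \sum_\tau H_L(\sigma,\tau)
\ \ge\ d\bigl(1-(n+2)\varepsilon\bigr)>0.\qquad\blacksquare
$$

This completes the proof of the Lemm–Nachtergaele theorem.

*Attribution.* The last step is Gershgorin's classical argument [9]. Lemm and Nachtergaele observed that at $\delta=0$ the labels of a zero-energy configuration decrease strictly until they reach $0$. The inequality $D\le nR$ is a quantitative counterpart of that observation on the torus.

*Sharpness.* The states with exactly one particle, of species $i$, form an invariant subspace. Identify them with functions $f$ of the particle's position. By (4),

$$
(H_Lf)(x)=\sum_{k=1}^d\left[f(x)-\frac{\lambda_i^{(k)}}{1+(\lambda_i^{(k)})^2}\bigl(f(x+e_k)+f(x-e_k)\bigr)\right].\tag{6}
$$

This formula holds for all positive parameters. The constant function is an eigenvector with eigenvalue less than $d$. Under the hypotheses of Theorem 1 we therefore have

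$$
d\bigl(1-(n+2)\varepsilon\bigr)\le\gamma_L<d,
$$

and $\gamma_L\to d$ as $\varepsilon\to0$, uniformly in $L$.

## 3. Complement: proof of Theorem 2

**Necessity.** Suppose some species $i$ has $\lambda_i^{(k)}=1$ for all $k$. By (6), the function $f(x)=\cos(\pi x_1/L)$ is an eigenvector with eigenvalue $1-\cos(\pi/L)$. This eigenvalue is positive and tends to $0$, so $\inf_L\gamma_L=0$.

**Sufficiency.** Assume (3), and put $M=2\max_{i,k}(\lambda_i^{(k)})^2$, where the maximum includes $i=0$. Fix a direction $k$ and suppress the superscript in Steps 1 and 2.

*Step 1: remove a telescoping term.* Let $V=\operatorname{diag}(\lambda_0,\dots,\lambda_n)$. On two sites, let $T$ be the swap $|ij\rangle\mapsto|ji\rangle$, and put

$$
V_1=V\otimes1,\qquad V_2=1\otimes V,\qquad P=\sum_{i=1}^n|ii\rangle\langle ii|.
$$

Then

$$
\sum_{0\le i<j\le n}|\phi_{ij}\rangle\langle\phi_{ij}|=V_1^2-V_1V_2T,
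$$

because both sides send $|ab\rangle$ to $\lambda_a^2|ab\rangle-\lambda_a\lambda_b|ba\rangle$. Since $M\ge1$ and $M\ge\|\phi_{ij}\|^2$,

$$
Mh\ \ge\ P+V_1^2-V_1V_2T\ =\ g+\tfrac12(V_1^2-V_2^2),
$$

where

$$
g=P+V_1V_2(1-T)+\tfrac12(V_1-V_2)^2.
$$

All three summands of $g$ are nonnegative operators. For the middle one, note that $V_1V_2$ is positive definite and commutes with $1-T\ge0$. The terms $V_1^2-V_2^2$ cancel when summed over the torus, so

$$
M\sum_x h_{x,x+e_k}\ \ge\ \sum_x g_{x,x+e_k}.\tag{7}
$$

*Step 2: apply the pigeonhole principle.* On a path with sites $0,\dots,n$, let $G=\sum_{s=0}^{n-1}g_{s,s+1}$. A vector $\psi\in\ker G$ is annihilated by each of the three summands of $g$ on every bond.

The middle summands force $\psi$ to be invariant under adjacent swaps, and hence under all permutations of the sites. Suppose $\psi(\sigma)\ne0$. Any two sites can be made adjacent by a permutation. The first summand therefore shows that no species occurs twice in $\sigma$, and the third shows that all the numbers $\lambda_{\sigma_s}$ are equal. There are $n+1$ sites and only $n$ species, so some site is empty. Thus $\lambda_{\sigma_s}=\lambda_0=1$ for every $s$.

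Let $Q=\sum_{i:\lambda_i\ne1}|i\rangle\langle i|$, and write $Q_s$ for this projection at site $s$. We have shown that $Q_0$ annihilates $\ker G$. Hence $G\ge\kappa_kQ_0$, where $\kappa_k$ is the smallest positive eigenvalue of the nonzero matrix $G$. This number does not depend on $L$.

For $2L>n$, apply this inequality on every path $x,x+e_k,\dots,x+ne_k$. Each bond in direction $k$ lies on exactly $n$ of these paths, so

$$
n\sum_x g_{x,x+e_k}\ \ge\ \kappa_k\sum_xQ_x.\tag{8}
$$

*Step 3: sum over directions.* Condition (3) says that $\sum_kQ^{(k)}\ge1-|0\rangle\langle0|$. Let $N=\sum_x(1-|0\rangle\langle0|)_x$ be the particle number. Summing (7) and (8) over $k$ gives

$$
H_L\ge cN\quad\text{for }2L>n,
\qquad c=\frac{\min_k\kappa_k}{nM}>0.\tag{9}
$$

Since $N\ge1$ on $\Omega^\perp$, it follows that $\gamma_L\ge c$ for these $L$. Only finitely many values of $L$ remain, and each has $\gamma_L>0$ by definition. $\blacksquare$

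*Attribution.* Step 1 adapts two devices from the ferromagnetic XXZ model: telescoping boundary fields, as in [10], and the splitting into a Laplacian and a nonnegative potential, as in [11]. Excluding a repeated species by moving two such particles next to each other is also how ground states are identified in [5].

### Two consequences

**The optimal constant in the Lemm–Nachtergaele theorem is $c_{d,n}=1/2$.** If $\delta<1/2$, then (1) gives $\lambda_i^{(k)}<1$ for all $i\ge1$, and Theorem 2 gives a gap. If $\delta=1/2$, then (1) allows $\lambda_1^{(k)}=1$ for all $k$, and Theorem 2 shows that there is no uniform gap.

**Bishop's criterion on $\mathbb Z^d$ holds for every $n$.** The vacuum representation has an orthonormal basis of configurations with finitely many particles. Its Hamiltonian $H$ is a direct sum of bounded operators on the sectors of fixed particle number. A finite linear combination of basis vectors has the same energy on $\mathbb Z^d$ as on any sufficiently large torus. Under (3), inequality (9) therefore gives $H\ge cN$ in each sector, so the gap is at least $c$. If (3) fails for species $i$, then (6) is one half of the lattice Laplacian on $\ell^2(\mathbb Z^d)$. Its spectrum is $[0,2d]$, so there is no gap.

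Like the theorem of [1], all these results concern the bulk gap. They make no claim about open boundaries, where gapless edge modes can occur [5, 6].
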